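\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Hs}{\overline{H}}
\DeclareMathOperator{\Lim}{lim}

\begin{document}

\title{From $\mathbf{A}_\kappa$ to strong homology, directly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, direct proof of Bannister's theorem that the higher derived limits of $\A_\kappa$ vanish exactly when strong homology is additive and has compact supports on locally compact metric spaces of weight at most $\kappa$. Working with chains instead of homology groups reduces the theorem to the additivity of the ordinary inverse limit.
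\end{abstract}

\maketitle

\section{Introduction}

A homology theory is \emph{additive} on a class of spaces if it takes topological sums in that class to direct sums. It has \emph{compact supports} there if its value on each space is the colimit of its values on the compact subspaces. For strong homology $\Hs_*$, taken throughout with integer coefficients, both properties depend on set theory. Marde\v{s}i\'c and Prasolov \cite{SHINA} expressed the strong homology of a countable sum of Hawaiian earrings through the derived limits of an inverse system $\A$, and proved from the continuum hypothesis that $\Lim^1\A\neq0$. Among the later developments are the following.
\begin{itemize}
\item Dow, Simon and Vaughan \cite{DSV} derived $\Lim^1\A=0$ from the Proper Forcing Axiom.
\item Bergfalk \cite{SHDLST} studied the systems $\A_\kappa$, which correspond to sums of $\kappa$ earrings, and asked whether their derived limits are the only obstructions to additivity for locally compact metric spaces.
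\item Models in which $\Lim^n\A=0$ for all $n\geq1$ were built by Bergfalk and Lambie-Hanson \cite{SVHDL} and, without large cardinals, by Bergfalk, Hru\v{s}\'ak and Lambie-Hanson \cite{SVHDLWLC}.
\item Bannister, Bergfalk and Moore \cite{ASH} and Bannister \cite{ADLCM} established additivity and compact supports for locally compact separable metric spaces in those two models.
\end{itemize}
Bannister \cite{AYN} then answered Bergfalk's question. His theorem is the equivalence of (\ref{van}) with (\ref{cs}) and (\ref{add}) below.

\begin{thm}[Bannister]\label{main}
For an infinite cardinal $\kappa$, the following are equivalent.
\begin{enumerate}
\item\label{van} $\Lim^n\A_\kappa=0$ for all $n\geq1$.
\item\label{cpt} The canonical map $\bigoplus_{\alpha<\kappa}\Hs_*(X_\alpha)\to\Hs_*(\coprod_{\alpha<\kappa}X_\alpha)$ is an isomorphism for all compact metric spaces $X_\alpha$.
\item\label{cs} Strong homology has compact supports on locally compact metric spaces of weight at most $\kappa$.
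\item\label{add} Strong homology is additive on locally compact metric spaces of weight at most $\kappa$.
\end{enumerate}
\end{thm}

For finite $\kappa$ all four statements are trivially true. We let $\Hs_*$ range over all integer degrees, but the proof shows that nonnegative degrees give equivalent statements. The theorem has an algebraic companion, \cite[Theorem 3.1]{AYN}, whose terms are defined in Section \ref{prelim}.

\begin{thm}[Bannister]\label{alg}
Let $n\geq0$, and assume $\Lim^s\A_\kappa=0$ for $1\leq s\leq n+1$. If $\G$ is the sum of towers $\G^\alpha$ $(\alpha<\kappa)$ of finitely generated abelian groups, then the canonical map $\bigoplus_{\alpha<\kappa}\Lim^n\G^\alpha\to\Lim^n\G$ is an isomorphism.
\end{thm}

The route taken in \cite{AYN} has two stages. First, Theorem \ref{alg} is proved by reducing, through an induction on $n$, to towers of products, and then to towers of free products by resolving the torsion. Second, Theorem \ref{main} is deduced from \cite[Theorem 1.3]{ADLCM}, which extends \cite[Theorem 6]{ASH}. Those results recover strong homology from the derived limits of homology pro-groups by means of a sequence of approximating groups.

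Our proof needs neither stage, because it never passes to homology pro-groups. The homology groups of a tower of compact polyhedra may have torsion and nonsurjective bonding maps, but its \emph{chain} groups can be taken finitely generated and free, with surjective bonding maps. A sum of such towers is a direct summand of a cofinal part of $\A_\kappa$. Under (\ref{van}), then, the homotopy limit defining strong homology is an ordinary inverse limit, and ordinary inverse limits are additive. Theorem \ref{alg} is a special case of the same argument.

Several ingredients are borrowed. The cofinality observation in Lemma \ref{split} is Bannister's \cite[Proposition 3.5]{AYN}. Lemma \ref{model} is the familiar replacement of a tower by a tower of fibrations, as in \cite{EH}. The implications among (\ref{cpt}), (\ref{cs}) and (\ref{add}) are due to \cite{ASH,ADLCM}; we reprove them with the even--odd decomposition known from Milnor's telescope argument \cite{Milnor}. The implication from (\ref{add}) to (\ref{van}) is the earring computation of \cite{SHINA,SHDLST}, which we also include.

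\section{Preliminaries}\label{prelim}

Groups are abelian, and complexes are $\Z$-graded chain complexes, possibly unbounded. A \emph{tower} is an inverse system indexed by $\omega$. Maps of inverse systems are level maps.

For an inverse system of groups $\G$ on a directed set, $\Lim^s\G$ is the cohomology of the cochain complex
\[K^s(\G)=\prod_{x_0\leq\dots\leq x_s}G(x_0)\]
with its usual differential $\delta$. We use two standard facts. Derived limits are unchanged by restriction to a cofinal subset \cite[Theorem 14.9]{SSH}, and a tower with surjective bonding maps has $\Lim^s=0$ for $s\geq1$.

\begin{defn}
Let $\C$ be an inverse system of complexes, and write $\C_q$ for its system of groups in degree $q$. The \emph{total complex} $T\C$ is given by
\[(T\C)_p=\prod_{s\geq0}K^s(\C_{p+s}),\qquad (Dc)_s=\delta c_{s-1}+(-1)^s\partial c_s\quad(c_{-1}=0).\]
\end{defn}

The functor $T$ is exact, and the degreewise limit $\Lim\C$ is a subcomplex of $T\C$ lying in the factor $s=0$. If $\C$ has zero differential, then $T\C$ is a product of shifts of the complexes $K(\C_q)$. In that case
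\begin{equation}\label{zero}
H_p(T\C)=\prod_{s\geq0}\Lim^s\C_{p+s},
\end{equation}
and $H_p(\Lim\C)$ is the factor $s=0$.

Moreover, \emph{$T$ takes level quasi-isomorphisms to quasi-isomorphisms}. By passing to the mapping cone, it is enough to see that a cycle $c$ of $T\C$ bounds when each $C(x)$ is acyclic. For this, solve $(-1)^s\partial b_s=c_s-\delta b_{s-1}$ for $s=0,1,\dots$ in turn. At each step the right side is a $\partial$-cycle, by $Dc=0$ and the preceding equation, and $K^s(\C)$ is a product of acyclic complexes. Then $Db=c$.

\begin{defn}
The \emph{sum} of towers $\G^\alpha$ $(\alpha<\kappa)$ of groups, or of complexes, is the system $\G$ indexed by $\omega^\kappa$, ordered coordinatewise, with
\[G(x)=\bigoplus_{\alpha<\kappa}G^\alpha(x(\alpha)).\]
The system $\A_\kappa$ is the sum of $\kappa$ copies of the tower $(\Z^k)_{k<\omega}$ of coordinate projections, and $\A=\A_\omega$.
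\end{defn}

Families of $\kappa$ towers of groups are the $\Omega_\kappa$ systems of \cite{ADLCM,AYN}. Pulling cochains back along $x\mapsto x(\alpha)$ and including the $\alpha$th summand gives a map $K(\G^\alpha)\to K(\G)$. This defines the \emph{canonical maps} $\bigoplus_\alpha\Lim^n\G^\alpha\to\Lim^n\G$ and, for towers of complexes, $\bigoplus_\alpha T\C^\alpha\to T\C$. For $n=0$ we always have an isomorphism \cite[Theorem 9]{SHINA}:
\begin{equation}\label{limadd}
\bigoplus_{\alpha<\kappa}\Lim\G^\alpha\cong\Lim\G.
\end{equation}
Indeed, if $(g_x)\in\Lim\G$, then the $\alpha$th coordinate of $g_x$ depends only on $x(\alpha)$, so it defines an element of $\Lim\G^\alpha$. If infinitely many of these elements were nonzero, a single $x$ would witness this for all of them, and $g_x$ would have infinite support.

About strong homology we need only its definition and the axioms it satisfies.
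\begin{itemize}
\item[(H1)] Write compact metric spaces $X_\alpha$ as limits of towers $\mathbf P^\alpha$ of compact polyhedra, as one always can \cite{Freud}. Let $\C^\alpha$ be the tower of singular complexes of $\mathbf P^\alpha$, and let $\C$ be the sum. Then the canonical map $\bigoplus_\alpha\Hs_p(X_\alpha)\to\Hs_p(\coprod_\alpha X_\alpha)$ is the canonical map $\bigoplus_\alpha H_p(T\C^\alpha)\to H_p(T\C)$. This is the definition of strong homology \cite[\S\S17--19]{SSH}, applied to the resolutions $\mathbf P^\alpha$ and to the resolution $x\mapsto\coprod_\alpha P^\alpha(x(\alpha))$ of $\coprod_\alpha X_\alpha$ \cite[Theorem 6]{SHINA}.
\item[(H2)] Strong homology satisfies the Eilenberg--Steenrod axioms on closed pairs of paracompact spaces \cite[\S19]{SSH}. Hence it is finitely additive, and two closed sets whose interiors cover a metric space give a natural Mayer--Vietoris sequence.
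\end{itemize}

\section{The proof}

For $d\leq\infty$, call a complex \emph{$d$-small} if it is homotopy equivalent to a complex of finitely generated free groups that vanishes in degrees above $d$. Both theorems come from the following statement. Theorem \ref{main} needs only $d=\infty$, in which case all the degree bounds below can be ignored.

\begin{thm}\label{chain}
Let $p$ be an integer with $p<d\leq\infty$, and assume $\Lim^s\A_\kappa=0$ for all integers $s$ with $1\leq s\leq d-p$. If $\C$ is the sum of towers $\C^\alpha$ $(\alpha<\kappa)$ of $d$-small complexes, then the canonical map $\bigoplus_{\alpha<\kappa}H_p(T\C^\alpha)\to H_p(T\C)$ is an isomorphism.
\end{thm}

Call a tower of groups \emph{split} if its terms are finitely generated and free and its bonding maps are surjective. These are the towers that $\A_\kappa$ controls.

\begin{lem}\label{split}
If $\G$ is the sum of $\kappa$ split towers, then $\Lim^s\G$ is isomorphic to a direct summand of $\Lim^s\A_\kappa$.
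\end{lem}
\begin{proof}
The tower $(G^\alpha(k)\oplus\Z^k)_k$ is split, and its ranks $r_\alpha(k)$ increase strictly. Surjections onto free groups have sections, so we may choose bases recursively to identify it with the tower $(\Z^{r_\alpha(k)})_k$ of coordinate projections. Thus $\G\oplus\A_\kappa$ is isomorphic to the restriction of $\A_\kappa$ to the cofinal set $\prod_\alpha\operatorname{ran}(r_\alpha)$. Hence $\Lim^s\G\oplus\Lim^s\A_\kappa\cong\Lim^s\A_\kappa$.
\end{proof}

At the level of chains, we can always arrange for our towers to be split.

\begin{lem}\label{model}
Every tower $\C$ of $d$-small complexes has a level homotopy equivalence $e\colon\C\to\F$ to a tower of complexes such that each $\F_q$ is split and $\F_q=0$ for $q>d$.
\end{lem}
\begin{proof}
Let $e_0\colon C(0)\to F(0)$ witness that $C(0)$ is $d$-small. Given $e_k$, let $f\colon C(k+1)\to F(k)$ be its composite with the bonding map. Let $i\colon C(k+1)\to E$ witness that $C(k+1)$ is $d$-small, with homotopy inverse $j$. The map $u=f-fji$ is null-homotopic, say $u=\partial h+h\partial$. Define a complex $N$ by
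\[N_q=F(k)_q\oplus F(k)_{q+1},\qquad\partial(a,b)=(\partial a,\,a-\partial b).\]
It is contractible, by $(a,b)\mapsto(b,0)$, and $(u,h)\colon C(k+1)\to N$ is a chain map. So
\[e_{k+1}=(i,u,h)\colon C(k+1)\to F(k+1):=E\oplus N\]
is a homotopy equivalence. As the bonding map $F(k+1)\to F(k)$ take $(z,a,b)\mapsto fj(z)+a$. It is a surjective chain map, and its composite with $e_{k+1}$ is $fji+u=f$.
\end{proof}

It remains to say when the total complex may be replaced by the limit.

\begin{lem}\label{limit}
Let $p<d\leq\infty$. Let $\F$ be an inverse system of complexes vanishing above degree $d$, with subsystem of boundaries $\B$. Assume $\Lim^s\F_q=\Lim^s\B_q=0$ for all $q$ and all $1\leq s\leq d-p$. Then $H_p(\Lim\F)\to H_p(T\F)$ is an isomorphism.
\end{lem}
\begin{proof}
Put $\Q=\F/\B$. The sequence $0\to\B\to\F\to\Q\to0$ stays exact under $T$, and also under $\Lim$, because $\Lim^1\B_q=0$. We have
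\[\Lim^s\B_q=\Lim^s\Q_q=0\qquad\text{for }1\leq s\leq q-p.\]
For $q\geq d$ this holds because $\B_q=0$ and $\Q_q=\F_q$. For $q<d$ it follows from the hypothesis and the exact sequence $\Lim^s\F_q\to\Lim^s\Q_q\to\Lim^{s+1}\B_q$.

Now $\B$ and $\Q$ have zero differential. By (\ref{zero}), for each of them the map $H_r(\Lim\,\cdot\,)\to H_r(T\,\cdot\,)$ is injective for every $r$ and bijective for $r\geq p$. The five lemma gives the result for $\F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chain}]
Replace each $\C^\alpha$ by the tower $\F^\alpha$ of Lemma \ref{model}, and $\C$ by the sum $\F$. This changes neither side, since $T$ preserves level quasi-isomorphisms. The tower of boundaries $\B^\alpha_q$ is split too: its terms are subgroups of those of $\F^\alpha_q$, and it is a quotient of $\F^\alpha_{q+1}$. So Lemma \ref{limit} applies to each $\F^\alpha$, because the bonding maps are surjective, and to $\F$, by Lemma \ref{split}. The horizontal arrows of the commutative square
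\[
\begin{tikzcd}
\bigoplus_\alpha H_p(\Lim\F^\alpha)\arrow[r]\arrow[d]&\bigoplus_\alpha H_p(T\F^\alpha)\arrow[d]\\
H_p(\Lim\F)\arrow[r]&H_p(T\F)
\end{tikzcd}
\]
are therefore isomorphisms. So is the left arrow, by (\ref{limadd}), and hence so is the right.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}]
Resolve each $G^\alpha(k)$ by finitely generated free groups in degrees $1$ and $0$, and lift the maps $G^\alpha(k+1)\to G^\alpha(k)$. This gives towers $\C^\alpha$ of $1$-small complexes with level quasi-isomorphisms to the $\G^\alpha$, placed in degree $0$. By (\ref{zero}), $H_{-n}(T\C^\alpha)=\Lim^n\G^\alpha$ and $H_{-n}(T\C)=\Lim^n\G$. Apply Theorem \ref{chain} with $d=1$ and $p=-n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(\ref{van})$\Rightarrow$(\ref{cpt}). The singular complex of a compact polyhedron is homotopy equivalent to its simplicial chain complex. By (H1), this implication is thus Theorem \ref{chain} with $d=\infty$.

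(\ref{cpt})$\Rightarrow$(\ref{cs}). Write $\Hs{}^c_*(X)$ for the colimit of $\Hs_*(L)$ over compact $L\subseteq X$. A compact set meets only finitely many summands of a topological sum, so $\Hs{}^c_*$ is additive by (H2). Thus (\ref{cpt}) says that $\Hs{}^c_*\to\Hs_*$ is an isomorphism on sums of at most $\kappa$ compact metric spaces.

A locally compact metric space $X$ of weight at most $\kappa$ is a topological sum of at most $\kappa$ many $\sigma$-compact spaces \cite[XI.7.3]{Dug}. Choose a continuous $f\colon X\to[0,\infty)$ that is proper on each summand, and put
\[U=\{\cos f\geq-\tfrac12\},\qquad V=\{\cos f\leq\tfrac12\}.\]
These sets are closed, and their interiors cover $X$. Each of $U$, $V$ and $U\cap V$ is the preimage of a topological sum of countably many compact intervals, so each is a sum of at most $\kappa$ compact metric spaces. Take the colimit, over compact $L\subseteq X$, of the Mayer--Vietoris sequences of $(L;L\cap U,L\cap V)$. The result is an exact Mayer--Vietoris sequence for $\Hs{}^c_*$ of $(X;U,V)$, which maps to the one for $\Hs_*$. By the five lemma, $\Hs{}^c_*(X)\to\Hs_*(X)$ is an isomorphism.

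(\ref{cs})$\Rightarrow$(\ref{add}). As just noted, $\Hs{}^c_*$ is additive.

(\ref{add})$\Rightarrow$(\ref{van}). Fix $n\geq1$. Let every $X_\alpha$ be the $n$-dimensional earring, the limit of the wedges $W(k)$ of $k$ copies of the $n$-sphere under the maps collapsing the last sphere. The singular complex of $W(k)$ splits, compatibly with these maps, as $S(*)\oplus S(W(k),*)$. Choosing a relative fundamental cycle for each sphere, we obtain a level quasi-isomorphism to this tower from the tower of complexes with $\Z$ in degree $0$, $\Z^k$ in degree $n$, and zero differential. By (H1), (\ref{zero}) and (\ref{limadd}), the canonical map on $\Hs_0$ is then the inclusion of the first factor
\[\bigoplus_{\alpha<\kappa}\Z\longrightarrow\Bigl(\bigoplus_{\alpha<\kappa}\Z\Bigr)\times\Lim^n\A_\kappa.\]
It is surjective only if $\Lim^n\A_\kappa=0$.
\end{proof}

\section{Questions}

On the topological side, the degree bound in Theorem \ref{chain} gives an exact answer. For $1\leq d<\omega$, the groups $\Lim^1\A_\kappa,\dots,\Lim^d\A_\kappa$ all vanish if and only if $\Hs_0$ is additive on sums of $\kappa$ compact metric spaces of dimension at most $d$. Indeed, such spaces are limits of towers of compact polyhedra of dimension at most $d$ \cite{Freud}, so Theorem \ref{chain} applies with $p=0$. The earrings of dimensions $1,\dots,d$ give the converse.

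On the algebraic side, resolving torsion costs one degree, and our argument does not decide whether this can be avoided.

\begin{question}
Does Theorem \ref{alg} remain true if one assumes $\Lim^s\A_\kappa=0$ only for $1\leq s\leq n$?
\end{question}

For questions about the consistency of the hypothesis itself, and about other coefficient groups, see \cite[\S4]{AYN}.

\end{document}
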